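\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hankel determinants of the Thue--Morse and related sequences from the powers of a trinomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Allouche, Peyri\`ere, Wen and Wen that the Hankel determinant of order $n$ of the $\pm1$ Thue--Morse sequence is $2^{n-1}$ times an odd integer. Following Han, we pass to a congruent sequence whose determinants are explicit. We write that sequence as the constant terms of the powers of $w=z-1+z^{-1}$. The symmetry of $w$ then gives the determinants, and the expansion of $w^2$ gives the congruence. No continued fraction and no recurrence between determinants is needed. Using $w^3$ instead of $w^2$, we obtain Han's theorem on the product $\prod_{k\ge0}(1-x^{3^k})$.
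\end{abstract}

\section{Introduction}

We make no distinction between a sequence $(f_0,f_1,f_2,\ldots)$ and the power series $f=\sum_{n\ge0}f_nx^n$. Its Hankel determinants are
\[
H_n(f)=\det\,(f_{i+j})_{0\le i,j\le n-1}\qquad(n\ge1).
\]
Congruences between series, or between Laurent polynomials, are understood coefficient by coefficient. Our main purpose is to simplify the proof of the following result of Allouche, Peyri\`ere, Wen and Wen \cite{APWW}.

\begin{theorem}[APWW]\label{thm:TM}
Let $P_2=\prod_{k\ge0}(1-x^{2^k})$ be the $\pm1$ Thue--Morse sequence. For every $n\ge1$, the number $H_n(P_2)/2^{n-1}$ is an odd integer. In particular, $H_n(P_2)\ne0$.
\end{theorem}

The sequence and its determinants begin as follows:
\begin{align*}
P_2&=(1,-1,-1,1,-1,1,1,-1,-1,\ldots),\\
(H_n(P_2))_{n\ge1}&=(1,-2,4,8,-16,-32,-64,128,-256,-1536,\ldots).
\end{align*}

The original proof rests on sixteen simultaneous recurrences, and that of Bugeaud and Han \cite{BH14} on counting permutations. Han \cite{Ha15} found a much shorter one. He derives a congruence modulo $4$ from the parity of the Catalan numbers, expands a quadratic series as a Jacobi continued fraction, and grafts this fraction onto the first level of the fraction of $P_2$.

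The theorem also follows from the criterion of Guo, Han and Wu \cite{GHW21} for apwenian sequences. They prove that criterion with Jacobi continued fractions modulo $2$, and Yang \cite{Ya26} has recently reproved its $0$--$1$ form by interpreting these fractions with Motzkin paths. A further route is Badziahin's recurrence \cite{Ba19} for the continued fractions of Mahler products; see the comments following Theorem~1 in \cite{Ha26}.

The proof given here needs only the binomial theorem, the multiplicativity of the determinant and elementary row operations. It also yields the other three theorems in the introduction of \cite{Ha15}, the first of which is due to Coons \cite{Co13}.

\begin{theorem}[Coons]\label{thm:Coons}
All Hankel determinants of the series
\[
S_2=\frac1x\sum_{k\ge0}\frac{x^{2^k}}{1+x^{2^k}}
\]
are odd.
\end{theorem}

\begin{theorem}[Han]\label{thm:P3}
Let $P_3=\prod_{k\ge0}(1-x^{3^k})$. For every $n\ge1$, we have $H_n(P_3)\equiv(-1)^{n-1}\pmod 3$.
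\end{theorem}

In the arXiv version of \cite{Ha15}, this theorem is printed with the sign $(-1)^n$. Since $H_1(P_3)=1$, that is a misprint; the proof in Section~4 of that paper arrives at $(-1)^{n-1}$.

\begin{theorem}[Han]\label{thm:two}
The series $1/\sqrt{(1-x)(1+3x)}$ is congruent to $P_2$ modulo $4$ and to $P_3$ modulo $3$.
\end{theorem}

We take from \cite{Ha15} both the idea of passing to a congruent sequence and the choice of that sequence, which is the one in Theorem~\ref{thm:two}. Up to sign, its terms are the central trinomial coefficients. Their Hankel determinants are well known, and the factorization in Lemma~\ref{lem:det} is of a classical type (see \cite{Ai99, GS08}). Their residues are known as well: see \cite{DS06} for the modulus $3$ and \cite{KM18} for the modulus $8$. Reducing powers of a Laurent polynomial is a standard way to obtain such congruences \cite{RZ14}, and the halving step in the proof of Theorem~\ref{thm:TM} occurs in \cite{BH14, GHW21}.

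What we add is the observation that the constant-term description supplies the determinant and the congruences together, each in a few lines, so that continued fractions and grafting can be dropped. None of the works cited is used in the proofs.

Section~2 contains the proofs of Theorems~\ref{thm:TM}, \ref{thm:P3} and~\ref{thm:two}. Theorem~\ref{thm:Coons} is deduced in Section~3.

\section{Hankel determinants and the powers of a trinomial}

Let $w=w(z)=z-1+z^{-1}$, and write
\[
w^n=\sum_{k\in\mathbb Z}c_{n,k}z^k,\qquad a_n=c_{n,0},\qquad
A(x)=\sum_{n\ge0}a_nx^n.
\]
Thus $A=(1,-1,3,-7,19,-51,141,\ldots)$. Clearly $c_{n,-k}=c_{n,k}$, $c_{n,n}=1$, and $c_{n,k}=0$ for $k>n$.

\begin{lemma}\label{lem:det}
For every $n\ge1$, we have $H_n(A)=2^{n-1}$.
\end{lemma}

\begin{proof}
The constant term of $w^iw^j$ is
\[
a_{i+j}=\sum_{k\in\mathbb Z}c_{i,k}c_{j,-k}
=c_{i,0}c_{j,0}+2\sum_{k\ge1}c_{i,k}c_{j,k}.
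\]
Hence $(a_{i+j})_{0\le i,j<n}=C\operatorname{diag}(1,2,\ldots,2)\,C^{T}$, where $C=(c_{i,k})_{0\le i,k<n}$ is triangular with ones on the diagonal.
\end{proof}

\begin{lemma}\label{lem:four}
We have $A\equiv P_2\pmod 4$.
\end{lemma}

\begin{proof}
Since $w(z)^2=w(z^2)-2(z+z^{-1})+4$, the binomial theorem gives
\[
w(z)^{2n}\equiv w(z^2)^n-2n\,(z+z^{-1})\,w(z^2)^{n-1}\pmod 4,
\]
the last term being absent for $n=0$. On the right, the first term contains only even powers of $z$, while the second contains only odd powers, with even coefficients. So $a_{2n}\equiv a_n\pmod 4$, and $c_{2n,1}$ is even. Taking the constant term of $w\cdot w^{2n}$, we get
\[
a_{2n+1}=-a_{2n}+2c_{2n,1}\equiv-a_n\pmod 4.
\]
Therefore $A(x)\equiv(1-x)A(x^2)\pmod 4$. Now iterate, using $a_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TM}]
Let $f$ be a sequence of odd integers. In the matrix $(f_{i+j})_{0\le i,j<n}$, subtract the top row from each of the other $n-1$ rows, and halve those rows. The result is an integer matrix with determinant $H_n(f)/2^{n-1}$, and its entries modulo $2$ depend only on $f$ modulo $4$. By Lemmas~\ref{lem:four} and~\ref{lem:det},
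\[
H_n(P_2)/2^{n-1}\equiv H_n(A)/2^{n-1}=1\pmod 2.\qedhere
\]
\end{proof}

For the second product, we cube $w$ instead of squaring it.

\begin{lemma}\label{lem:three}
We have $A\equiv P_3\pmod 3$.
\end{lemma}

\begin{proof}
Let $r\in\{0,1,2\}$. Since $w(z)^3\equiv w(z^3)\pmod 3$, we have
\[
w(z)^{3n+r}\equiv w(z^3)^n\,w(z)^r\pmod 3.
\]
The only exponent in $w(z)^r$ that is divisible by $3$ is $0$, so $a_{3n+r}\equiv a_na_r\pmod 3$. As $(a_0,a_1,a_2)=(1,-1,3)$, this says that $A(x)\equiv(1-x)A(x^3)\pmod 3$. Iterate as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P3}]
By Lemmas~\ref{lem:three} and~\ref{lem:det},
\[
H_n(P_3)\equiv H_n(A)=2^{n-1}\equiv(-1)^{n-1}\pmod 3.\qedhere
\]
\end{proof}

The closed form of $A$, which has played no part so far, gives Theorem~\ref{thm:two}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Expanding $\bigl((z+z^{-1})-1\bigr)^n$ gives $a_n=\sum_k(-1)^n\binom n{2k}\binom{2k}k$. Hence
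\[
A(x)=\sum_{k\ge0}\binom{2k}k\frac{x^{2k}}{(1+x)^{2k+1}}
=\frac1{\sqrt{(1+x)^2-4x^2}}=\frac1{\sqrt{(1-x)(1+3x)}},
\]
and Lemmas~\ref{lem:four} and~\ref{lem:three} apply.
\end{proof}

\section{Differences of the Thue--Morse sequence}

Write $P_2=\sum_{n\ge0}t_nx^n$, so that $t_n=(-1)^{s(n)}$, where $s(n)$ is the sum of the binary digits of $n$. The coefficients $c_{n,k}$ also give a common proof of Propositions~2.3 and~2.4 of \cite{Ha15}, the first of which goes back to \cite{APWW}.

\begin{proposition}\label{prop:diff}
For $m=1$ and $m=2$, all Hankel determinants of the sequence $\bigl((t_n-t_{n+m})/2\bigr)_{n\ge0}$ are odd.
\end{proposition}

\begin{proof}
The constant terms of $w\cdot w^n$ and $w^2\cdot w^n$ are
\[
a_{n+1}=-c_{n,0}+2c_{n,1},\qquad a_{n+2}=3c_{n,0}-4c_{n,1}+2c_{n,2}.
\]
Put $b_n=c_{n,0}-c_{n,m}$. By Lemma~\ref{lem:four}, for both values of $m$,
\[
(t_n-t_{n+m})/2\equiv(a_n-a_{n+m})/2\equiv b_n\pmod 2.
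\]
It is therefore enough to show that $H_n(b)=1$.

Let $d_{n,k}=c_{n,k}-c_{n,k+m}$. From $\sum_{k\in\mathbb Z}c_{i,k}c_{j,k+\ell}=c_{i+j,\ell}$ we obtain
\[
\sum_{k\in\mathbb Z}d_{i,k}d_{j,k}=2b_{i+j}.
\]
Moreover $d_{n,-m-k}=-d_{n,k}$. So the terms with $k\le-m$ repeat those with $k\ge0$, and when $m=2$ the remaining term $k=-1$ is zero. Thus $b_{i+j}=\sum_{k\ge0}d_{i,k}d_{j,k}$, that is, $(b_{i+j})_{0\le i,j<n}=DD^T$ with $D=(d_{i,k})_{0\le i,k<n}$. The matrix $D$ is triangular with ones on the diagonal, so $H_n(b)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Coons}]
Let $2^\nu$ be the largest power of $2$ dividing $n+1$. The coefficient of $x^n$ in $S_2$ is a sum of $\nu+1$ terms equal to $\pm1$, so it is odd exactly when $\nu$ is even. Since $s(n+1)=s(n)+1-\nu$, the same holds for $(t_n-t_{n+1})/2$. The two sequences are thus congruent modulo $2$, and we conclude by Proposition~\ref{prop:diff} with $m=1$.
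\end{proof}

\end{document}
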